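\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rpp}{\operatorname{RPP}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title{Rim-hook insertion, one rim at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A19}
\keywords{bijection; reverse plane partitions; rim-hooks; toggles}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of R.~Sulzgruber's theorem that inserting rim-hooks in lexicographic order is a bijection from multi-sets of rim-hooks to reverse plane partitions.
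The proof is an induction that removes the rim of the shape.
It requires no reverse insertion algorithm and no comparison of insertion paths.
The same induction shows that the bijection is inverse to a map of I.~Pak.
\end{abstract}
\maketitle

The reverse plane partitions of a given shape are counted by a product with one factor for each cell.
The following form of this result is due to E.~Gansner.

\begin{thm}[{\cite[Thm.~3.2]{Gansner}}]\label{thm:gansner}
For every partition $\lambda$,
\[
\sum_{\pi}\prod_{(i,j)\in\lambda}q_{j-i}^{\pi(i,j)}
=\prod_{(a,b)\in\lambda}\frac{1}{1-q_{b-\lambda_b'}\,q_{b-\lambda_b'+1}\cdots q_{\lambda_a-a}}\,,
\]
where $\pi$ ranges over the reverse plane partitions of shape $\lambda$.
\end{thm}

The case $q_k=q$ is R.~Stanley's hook formula~\cite{Stanley71}, which A.~Hillman and R.~Grassl~\cite{HG} proved bijectively.
R.~Sulzgruber~\cite{Sul} gave another explanation of the product.
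He defined an insertion of a rim-hook $h$ into a reverse plane partition $\pi$, which may fail and otherwise has an outcome $h*\pi$, and he proved the following theorem.
The insertion and the order on rim-hooks are recalled in Section~\ref{sec:rims}.

\begin{thm}[\cite{Sul}]\label{thm:main}
Let $\lambda$ be a partition and $0$ the zero reverse plane partition of shape $\lambda$.
If $h_1\leq\dots\leq h_s$ are rim-hooks of $\lambda$, then $h_i$ inserts into $h_{i+1}*\dots*h_s*0$ for every $i$.
Every reverse plane partition of shape $\lambda$ equals $h_1*\dots*h_s*0$ for exactly one such sequence.
Insertion therefore defines a bijection between the multi-sets of rim-hooks of $\lambda$ and the reverse plane partitions of shape $\lambda$.
\end{thm}

The proof in~\cite{Sul} takes more than a dozen intermediate statements.
It introduces candidate cells, analyses failed insertions, constructs an extraction algorithm, follows the candidates through an extraction, and shows that certain paths do not cross.

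\smallskip
The purpose of this paper is a proof that uses none of these steps.
We work with a map $\Psi$ that is a bijection for an evident reason (Proposition~\ref{prop:bij}), and compute what happens to $\Psi(t)$ when one entry of $t$ is raised (Lemma~\ref{lem:block}).
The answer is a rim-hook insertion (Theorem~\ref{thm:step}).
Section~\ref{sec:idea} illustrates the idea, Section~\ref{sec:rims} contains the definitions, and the proof is given in Sections~\ref{sec:toggles} and~\ref{sec:lex}.
No outside result is used.

\smallskip
The map $\Psi$ itself is known.
It is the piecewise linear form of the Robinson--Schensted--Knuth correspondence (RSK) due to I.~Pak~\cite{Pak}, which is built from toggles as in the work of A.~Kirillov and A.~Berenstein~\cite{KB}.
We compute it rim by rim instead of cell by cell.
The intermediate arrays are the levels of a three-dimensional array of S.~Hopkins~\cite[Sec.~4]{Hopkins}, and for rectangles this order of toggling is used by J.~Johnson and R.~Liu~\cite[Sec.~5]{JL}.
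The calculation in Proposition~\ref{prop:bij} is the relation between rowmotion and R.~Stanley's transfer map~\cite{Stanley86} found by D.~Einstein and J.~Propp~\cite{EP}.
The passage from one rim to the next is a numerical version of X.~Viennot's shadow lines~\cite{Viennot} and W.~Fulton's matrix-ball construction, and Lemma~\ref{lem:block} is akin to the comparison of that construction with row insertion in~\cite[Sec.~4.2]{Fulton}.

That rim-hook insertion agrees with I.~Pak's map was shown in~\cite{Sul}, and A.~Garver and R.~Patrias~\cite{GP} expressed it through RSK.
Both arguments rely on the extraction algorithm.
Our contribution is to make the comparison directly and in the forward direction, so that Theorem~\ref{thm:main} becomes its consequence.
The agreement with I.~Pak's map then takes one more paragraph, see Section~\ref{sec:pak}.

\section{Peeling off the rim}\label{sec:idea}

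This section is informal and is not needed for the proofs.

\smallskip
In~\cite{Sul} a rim-hook is pictured as a brick that is lowered onto a reverse plane partition.
A first piece of the brick comes to rest on the rim, and the remainder is cut off and shifted one step along the diagonals.
This remainder is a rim-hook of the smaller shape $\lambda^\circ$ obtained by deleting the rim of $\lambda$.
We shall see that the remainders arrive in $\lambda^\circ$ in lexicographic order again, which makes an induction possible.

Record a multi-set of rim-hooks as an array $t$ of multiplicities.
Let $Lt$ be the array whose entry in a cell is the largest sum of entries of $t$ along a path of south and east steps ending in that cell.
It turns out that $Lt$ gives the heights on the rim, and that the remainders are counted by an array $t^\circ$ that can be read off from $Lt$.
Here is an example with $\lambda=(4,3,3)$ and $\lambda^\circ=(2,2)$.
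\[
\begin{array}{c@{\qquad\quad}c@{\qquad\quad}c@{\qquad\quad}c}
t&Lt&t^\circ&\Psi(t)\\[1ex]
\begin{matrix}1&1&0&0\\1&2&0\\0&1&0\end{matrix}&
\begin{matrix}1&2&2&2\\2&4&4\\2&5&5\end{matrix}&
\begin{matrix}1&0\\0&0\end{matrix}&
\begin{matrix}0&1&2&2\\1&1&4\\2&5&5\end{matrix}\\[6ex]
\begin{matrix}1&1&\mathbf{1}&0\\1&2&0\\0&1&0\end{matrix}&
\begin{matrix}1&2&\mathbf{3}&\mathbf{3}\\2&4&4\\2&5&5\end{matrix}&
\begin{matrix}1&\mathbf{1}\\0&0\end{matrix}&
\begin{matrix}0&\mathbf{2}&\mathbf{3}&\mathbf{3}\\1&\mathbf{2}&4\\2&5&5\end{matrix}
\end{array}
\]
In the second line the rim-hook with cells $(1,4),(1,3),(2,3),(3,3)$ has been added.
Its first two cells stay on the rim.
The other two move to $(1,2),(2,2)$, and this rim-hook of $\lambda^\circ$ is registered by the new entry of $t^\circ$.

\section{Rims and rim-hooks}\label{sec:rims}

In this section we set up notation and recall the definition of insertion.

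\smallskip
Write $\n v,\e v,\s v,\w v$ for the neighbours $(i-1,j)$, $(i,j+1)$, $(i+1,j)$, $(i,j-1)$ of a cell $v=(i,j)$.
A \emph{diagonal} consists of the cells with a fixed \emph{content} $j-i$.
A partition $\lambda$ is regarded as the set of cells $(i,j)$ with $i\geq1$ and $1\leq j\leq\lambda_i$, and $\lambda_j'$ is the length of its $j$-th column.

Let $T_\lambda$ be the set of \emph{tableaux} $t:\lambda\to\N=\{0,1,2,\dots\}$.
Every tableau is given the value $0$ on the cells with $i\leq0$ or $j\leq0$.
The tableaux with weakly increasing rows and columns are the \emph{reverse plane partitions}, and they form the set $\rpp_\lambda$.
For a set of cells $S\subseteq\lambda$, the tableau $t+S$ arises from $t$ by adding $1$ in each cell of $S$.
We abbreviate $t+\{u\}$ to $t+u$.

The \emph{interior} of $\lambda$ is the partition
\[
\lambda^\circ=\{v\in\lambda:\e\s v\in\lambda\}.
\]
Its $i$-th row has length $\lambda_{i+1}-1$ and its $j$-th column has length $\lambda_{j+1}'-1$, as long as these numbers are non-negative.
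The \emph{rim} $\lambda\setminus\lambda^\circ$ consists of the last, that is, south-easternmost, cell of each diagonal of $\lambda$.

A \emph{path} is a sequence of cells of $\lambda$ in which every step goes south or west.
Each step lowers the content by one.
For $u=(a,b)\in\lambda$, the \emph{rim-hook} $h^u$ is the path from $(a,\lambda_a)$ to $(\lambda_b',b)$ formed by the rim cells $(i,j)$ with $i\geq a$ and $j\geq b$.
We say that $(i,j)$ comes \emph{after} $(a,b)$ if $j>b$, or if $j=b$ and $i>a$.
Rim-hooks are totally ordered by declaring $h^v<h^u$ when $v$ comes after $u$.

\smallskip
Call a cell of $\lambda$ \emph{tied} if the last cell $x$ of its diagonal satisfies $\e x\in\lambda$.
The tied cells make up the region denoted by $\mathcal{I}\cup\mathcal{A}$ in~\cite{Sul}.
If this diagonal meets $\lambda^\circ$, then its last cell in $\lambda^\circ$ is $\n\w x$, and $\e\n\w x\in\lambda^\circ$ is equivalent to $\e x\in\lambda$.
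Hence
\begin{equation}\label{eq:tied}
\text{a cell of $\lambda^\circ$ is tied in $\lambda^\circ$ if and only if it is tied in $\lambda$.}
\end{equation}

Following~\cite{Sul}, a rim-hook $h$ \emph{inserts} into $\pi\in\rpp_\lambda$ if there is a path $P$ that starts in the same cell as $h$, ends on the same diagonal as $h$, and has these three properties.
\begin{enumerate}
\item[(I1)] If $v\in P$ is tied, then $\e v\in P$ and $\pi(v)=\pi(\e v)$.
\item[(I2)] If $v\in P$ and $\s v\in P$, then $\pi(v)=\pi(\s v)$.
\item[(I3)] The tableau $\pi+P$ is a reverse plane partition.
\end{enumerate}
One then sets $h*\pi=\pi+P$.
This is unambiguous: by (I2) and (I3), a step of $P$ that leaves $v$ goes south precisely when $\s v\in\lambda$ and $\pi(\s v)=\pi(v)$, so there is at most one such path.

\section{Toggles}\label{sec:toggles}

In this section we define the map $\Psi$ and show that it is a bijection.

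\smallskip
For $t\in T_\lambda$ define $g=Lt$ recursively by
\begin{equation}\label{eq:L}
g(v)=\max\{g(\n v),g(\w v)\}+t(v)\qquad\text{for }v\in\lambda.
\end{equation}
Solving for $t(v)$ shows that $L:T_\lambda\to\rpp_\lambda$ is a bijection.
Next define $t^\circ\in T_{\lambda^\circ}$ by
\begin{equation}\label{eq:circ}
t^\circ(v)=\min\{g(\e v),g(\s v)\}-g(v)\qquad\text{for }v\in\lambda^\circ.
\end{equation}
Finally, starting from the empty partition, define $\Psi_\lambda(t)\in T_\lambda$ by
\[
\Psi_\lambda(t)=
\begin{cases}
Lt&\text{on the rim of }\lambda,\\
\Psi_{\lambda^\circ}(t^\circ)&\text{on }\lambda^\circ.
\end{cases}
\]
Clearly $\Psi_\lambda(0)=0$.

To \emph{toggle} a cell $v\in\lambda^\circ$ in $\pi\in\rpp_\lambda$ is to replace the entry $\pi(v)$ by
\[
\max\{\pi(\n v),\pi(\w v)\}+\min\{\pi(\e v),\pi(\s v)\}-\pi(v).
\]
This reflects $\pi(v)$ in the interval of values that its neighbours permit, so it is an involution of $\rpp_\lambda$.

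\begin{prop}\label{prop:bij}
Let $\lambda$ be a partition.
Then $\Psi_\lambda(t)$ is obtained from $Lt$ by toggling a sequence of cells of $\lambda^\circ$ that does not depend on $t$.
In particular $\Psi_\lambda$ is a bijection from $T_\lambda$ to $\rpp_\lambda$.
\end{prop}

\begin{proof}
Start with $Lt$, toggle each cell of $\lambda^\circ$ once, column by column from the left and from top to bottom, and call the result $f$.
When $v$ is toggled, the entries at $\n v$ and $\w v$ are already those of $f$, while the entries at $v$, $\e v$ and $\s v$ are still those of $Lt$.
Thus $f(v)=\max\{f(\n v),f(\w v)\}+t^\circ(v)$.
So $f$ equals $L(t^\circ)$ on $\lambda^\circ$, and it still equals $Lt$ on the rim.

By induction on $|\lambda|$, a fixed sequence of toggles at cells of $(\lambda^\circ)^\circ$ turns $L(t^\circ)$ into $\Psi_{\lambda^\circ}(t^\circ)$.
None of these cells is adjacent to the rim of $\lambda$, so the same toggles turn $f$ into $\Psi_\lambda(t)$.
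\end{proof}

\section{Lexicographic insertion}\label{sec:lex}

In this section we show that $\Psi$ is computed by inserting rim-hooks.
We say that a tableau \emph{vanishes after} $u$ if it is zero on all cells that come after $u$.
The following lemma describes what happens on a single rim.

\begin{lem}\label{lem:block}
Let $t\in T_\lambda$ vanish after $u=(a,b)\in\lambda$, and set $g=Lt$ and $m=g(u)$.
Let $(r,b)$ be the lowest cell of column $b$ with $g(r,b)=m$, and set
\[
B=\{(i,j)\in\lambda:a\leq i\leq r,\ j\geq b\}.
\]
\begin{enumerate}
\item[(i)] All entries of $g$ in $B$ equal $m$, and $L(t+u)=g+B$.
\item[(ii)] If $r=\lambda_b'$, then $(t+u)^\circ=t^\circ$.
Otherwise $u^\circ=(r,b-1)$ lies in $\lambda^\circ$, the tableau $t^\circ$ vanishes after $u^\circ$, and $(t+u)^\circ=t^\circ+u^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $t$ vanishes after $u$, the recursion~\eqref{eq:L} gives, for cells of $\lambda$,
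\begin{equation}\label{eq:flat}
g(i,j)=g(i,b)\quad\text{if }j\geq b,
\qquad\qquad
g(i,b)=\max\{m,g(i,b-1)\}\quad\text{if }i\geq a.
\end{equation}
In particular, for $a\leq i\leq\lambda_b'$,
\begin{equation}\label{eq:r}
g(i,b-1)\leq m\quad\Longleftrightarrow\quad i\leq r.
\end{equation}
The array $L(t+u)$ agrees with $g$ above row $a$ and to the left of column $b$, and it satisfies~\eqref{eq:flat} with $m+1$ in place of $m$.
Together with~\eqref{eq:r} this proves~(i).

For~(ii), compare the two values of~\eqref{eq:circ} at a cell $v=(i,j)\in\lambda^\circ$.
If $j\geq b$, both are zero by the first identity in~\eqref{eq:flat}.
If $j<b$, neither $v$ nor $\s v$ lies in $B$, so the values can differ only if $\e v\in B$, that is, $v=(i,b-1)$ with $a\leq i\leq r$.
In that case the entry at $\e v$ rises from $m$ to $m+1$.
The minimum in~\eqref{eq:circ} rises with it exactly when $g(i+1,b-1)>m$, which by~\eqref{eq:r} means $i=r$.
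Thus $(t+u)^\circ=t^\circ+u^\circ$ if $u^\circ=(r,b-1)$ lies in $\lambda^\circ$, and $(t+u)^\circ=t^\circ$ if it does not.

If $r=\lambda_b'$, then $u^\circ\notin\lambda^\circ$.
If $r<\lambda_b'$, then $g(r+1,b-1)>m$ forces $b>1$, so $u^\circ\in\lambda^\circ$.
We have seen that $t^\circ$ is zero in the columns $j\geq b$.
It is also zero at $v=(i,b-1)$ for $i>r$, because there $g(\e v)=g(v)$ by~\eqref{eq:flat} and~\eqref{eq:r}.
\end{proof}

Part~(ii) reproduces the hypothesis of the lemma inside $\lambda^\circ$, so the lemma can be iterated.

\begin{thm}\label{thm:step}
Let $t\in T_\lambda$ vanish after $u\in\lambda$.
Then $h^u$ inserts into $\Psi_\lambda(t)$, and
\[
h^u*\Psi_\lambda(t)=\Psi_\lambda(t+u).
\]
\end{thm}

\begin{proof}
Use induction on $|\lambda|$.
Keep the notation of Lemma~\ref{lem:block} and set $\pi=\Psi_\lambda(t)$.
It is enough to find a path $P$ with the required start and final diagonal that satisfies (I1), (I2) and $\Psi_\lambda(t+u)=\pi+P$, because (I3) then follows from Proposition~\ref{prop:bij}.

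Let $R$ be the set of rim cells in $B$.
It is the initial segment of $h^u$ that lies in rows $a,\dots,r$.
By Lemma~\ref{lem:block}\,(i), the tableaux $\Psi_\lambda(t+u)$ and $\pi+R$ agree on the rim, and $\pi$ is constant on $R$.
If $v\in R$ is tied, then $\e v\in\lambda$ and hence $\e v\in R$.
So $R$ satisfies (I1) and (I2).
If $r=\lambda_b'$, then $R=h^u$ and $(t+u)^\circ=t^\circ$, and we take $P=R$.

Otherwise $R$ ends in $(r,\lambda_{r+1})$.
By Lemma~\ref{lem:block}\,(ii) and induction, the rim-hook of $\lambda^\circ$ belonging to $u^\circ=(r,b-1)$ inserts into $\Psi_{\lambda^\circ}(t^\circ)=\pi|_{\lambda^\circ}$ along a path $P^\circ$, and the outcome is $\Psi_{\lambda^\circ}((t+u)^\circ)$.
The path $P^\circ$ starts in $(r,\lambda_{r+1}-1)$, one step west of the end of $R$.
It ends on the diagonal of $(\lambda_b'-1,b-1)$, which is the diagonal on which $h^u$ ends.
Let $P$ be $R$ followed by $P^\circ$, so that $\Psi_\lambda(t+u)=\pi+P$.
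This path inherits (I1) from its two pieces by~\eqref{eq:tied}, and it inherits (I2) because the step joining them goes west.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sequences $h_1\leq\dots\leq h_s$ correspond bijectively to tableaux $t\in T_\lambda$, where $t(v)$ is the number of occurrences of $h^v$.
If $h_i=h^u$, then the tableau of $h_{i+1},\dots,h_s$ vanishes after $u$.
Applying Theorem~\ref{thm:step} for $i=s,\dots,1$, starting from $\Psi_\lambda(0)=0$, we find that every insertion succeeds and that
\[
h_1*\dots*h_s*0=\Psi_\lambda(t).
\]
By Proposition~\ref{prop:bij}, each reverse plane partition is of this form for exactly one $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gansner}]
Inserting $h^{(a,b)}$ adds $1$ to one cell of each content $b-\lambda_b',\dots,\lambda_a-a$ and changes nothing else.
Now sum over all multi-sets of rim-hooks using Theorem~\ref{thm:main}.
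\end{proof}

\section{The connection to Pak's bijection}\label{sec:pak}

In this section, which is not needed for Theorem~\ref{thm:main}, we recover the second principal result of~\cite{Sul}.

\smallskip
Let $x$ be an outer corner of $\lambda$, that is, a cell such that $\mu=\lambda\setminus\{x\}$ is a partition.
For $\pi\in\rpp_\lambda$, obtain $\zeta_x(\pi)\in\rpp_\mu$ by toggling all other cells on the diagonal of $x$ and then deleting $x$.
The map $\xi_\lambda:\rpp_\lambda\to T_\lambda$ of~\cite{Pak} is defined recursively by
\[
\xi_\lambda(\pi)(x)=\pi(x)-\max\{\pi(\n x),\pi(\w x)\},
\qquad
\xi_\lambda(\pi)|_\mu=\xi_\mu(\zeta_x(\pi)).
\]

\begin{thm}[\cite{Sul}]\label{thm:pak}
For every choice of outer corners, $\xi_\lambda$ is the inverse of $\Psi_\lambda$, and hence of lexicographic rim-hook insertion.
\end{thm}

\begin{proof}
Let $\pi=\Psi_\lambda(t)$ and $g=Lt$.
It suffices to show that
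\begin{equation}\label{eq:pak}
\pi(x)-\max\{\pi(\n x),\pi(\w x)\}=t(x)
\qquad\text{and}\qquad
\zeta_x(\pi)=\Psi_\mu(t|_\mu).
\end{equation}
None of $x$, $\n x$, $\w x$ lies in $\lambda^\circ$, so $\pi$ agrees with $g$ on these cells and the first identity is~\eqref{eq:L}.
For the second, note that $L(t|_\mu)=g|_\mu$ and $(t|_\mu)^\circ=t^\circ|_{\mu^\circ}$.
In particular both sides equal $g$ on $\mu\setminus\lambda^\circ$.
If $x$ lies in the first row or column, then $\mu^\circ=\lambda^\circ$, nothing is toggled, and we are done.
Otherwise $y=\n\w x$ is an outer corner of $\lambda^\circ$, and $\mu^\circ=\lambda^\circ\setminus\{y\}$.
By induction, \eqref{eq:pak} holds for $\lambda^\circ$, $t^\circ$ and $y$.
Its second identity gives the required agreement on $\mu^\circ$.
Its first identity reads
\[
\pi(y)-\max\{\pi(\n y),\pi(\w y)\}=t^\circ(y)=\min\{\pi(\e y),\pi(\s y)\}-g(y).
\]
So toggling $y$ produces $g(y)$, which is the entry of $\Psi_\mu(t|_\mu)$ in the rim cell $y$ of $\mu$.
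\end{proof}

The factorisation of a given reverse plane partition can be found either by applying $\xi_\lambda$, or by undoing the toggles of Proposition~\ref{prop:bij} and applying $L^{-1}$.
The extraction algorithm of~\cite{Sul} offers a third method, which we have not needed and do not reprove.

\begin{thebibliography}{99}

\bibitem{EP}
D.~Einstein and J.~Propp, \emph{Combinatorial, piecewise-linear, and birational homomesy for products of two chains}, Algebr.\ Comb.\ \textbf{4} (2021), 201--224. \arxiv{1310.5294}.

\bibitem{Fulton}
W.~Fulton, \emph{Young tableaux}, London Math.\ Soc.\ Student Texts 35, Cambridge University Press, 1997.

\bibitem{Gansner}
E.~Gansner, \emph{The Hillman--Grassl correspondence and the enumeration of reverse plane partitions}, J.~Combin.\ Theory Ser.~A \textbf{30} (1981), 71--89.

\bibitem{GP}
A.~Garver and R.~Patrias, \emph{Greene--Kleitman invariants for Sulzgruber insertion}, Electron.\ J.~Combin.\ \textbf{26} (2019), no.~3, P3.25. \arxiv{1708.09720}.

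\bibitem{HG}
A.~Hillman and R.~Grassl, \emph{Reverse plane partitions and tableau hook numbers}, J.~Combin.\ Theory Ser.~A \textbf{21} (1976), 216--221.

\bibitem{Hopkins}
S.~Hopkins, \emph{RSK via local transformations}, notes, 2014. \arxiv{2510.22082}.

\bibitem{JL}
J.~Johnson and R.~I.~Liu, \emph{Birational rowmotion and the octahedron recurrence}, Algebr.\ Comb.\ \textbf{7} (2024), 1453--1477. \arxiv{2204.04255}.

\bibitem{KB}
A.~Kirillov and A.~Berenstein, \emph{Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux}, St.~Petersburg Math.~J.\ \textbf{7} (1996), 77--127.

\bibitem{Pak}
I.~Pak, \emph{Hook length formula and geometric combinatorics}, S\'em.\ Lothar.\ Combin.\ \textbf{46} (2001), B46f.

\bibitem{Stanley71}
R.~Stanley, \emph{Theory and application of plane partitions, Part 2}, Studies in Appl.\ Math.\ \textbf{50} (1971), 259--279.

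\bibitem{Stanley86}
R.~Stanley, \emph{Two poset polytopes}, Discrete Comput.\ Geom.\ \textbf{1} (1986), 9--23.

\bibitem{Sul}
R.~Sulzgruber, \emph{Inserting rim-hooks into reverse plane partitions}, \arxiv{1710.09695}.

\bibitem{Viennot}
X.~Viennot, \emph{Une forme g\'eom\'etrique de la correspondance de Robinson--Schensted}, Lecture Notes in Math.\ 579, Springer, 1977, 29--58.

\end{thebibliography}

\end{document}
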